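\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\lambda_{\mathrm{princ}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{The $C^1$ property of carrying simplices\\ without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the carrying simplex of a competitive map, or of a totally competitive system of ODEs, is a $C^1$ manifold in the interior of the orthant and in the relative interior of every face. No convexity or persistence is assumed. This answers a question of Hirsch. The closed simplex is a neatly embedded $C^1$ submanifold-with-corners as soon as its radial function is Lipschitz, and for $C^2$ maps it is then $C^{1+\alpha}$. In the remaining case we determine the critical H\"older exponent of the radial function. The proofs rest on a Doeblin-type estimate for the derivative of the inverse map in logarithmic coordinates.
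\end{abstract}

\section{Introduction}

M. W. Hirsch \cite{H-1988} studied dissipative systems $\dot x_i=x_iF_i(x)$ on the non-negative orthant which are totally competitive ($\partial_jF_i<0$ for all $i,j$) and have a repelling origin. He found an invariant unordered hypersurface $S$ that meets each ray once and attracts every non-zero orbit. Following M. L. Zeeman \cite{Z}, it is called the \emph{carrying simplex}. Counterparts for maps were obtained in \cite{Sm,W-J,H-2008,RH}. The simplex is a Lipschitz manifold, and Hirsch asked about its smoothness \cite[p.~61]{H-1988}.

At the boundary of the orthant $S$ can be singular \cite{M-peaks}. Jiang, Mierczy\'nski and Wang \cite{J-M-W} proved that $S$ is a neatly embedded $C^1$ submanifold-with-corners exactly when, for every ergodic measure on its boundary, the external Lyapunov exponents exceed the principal one. Earlier sufficient conditions are in \cite{Bru,M-1994,Ben,M-1999}. Mierczy\'nski showed that these inequalities hold whenever $S$ is convex, first in dimension three \cite{M-3} and then in all dimensions \cite{M}.

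When the inequalities fail, less has been known about the interior of $S$. A theorem of Tere\v{s}\v{c}\'ak applies to the basin of an interior repeller (see the discussion in \cite{M-1999}), and \cite{M-N-RH} gives local results near interior fixed points. The difficulty comes from backward orbits that approach the boundary, where the inverse map is no longer strongly monotone. Smoothness of the interior is listed as open in \cite{M} and \cite{M-N-RH}, and we know of no later solution.

\medskip
We show that the interior is always $C^1$, under assumptions weaker than the standing assumptions of \cite{J-M-W,M}. At the boundary we replace convexity by a Lipschitz condition, which is also necessary, and we improve the conclusion of \cite{M} from $C^1$ to $C^{1+\alpha}$. We also find the critical H\"older exponent when the Lipschitz condition fails, and give a criterion for $C^r$ smoothness of the interior that involves no external exponents.

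The idea is easiest to see for ODEs. In the coordinates $\log x_i$ the time-reversed variational equation is $\dot v_i=\sum_j|\partial_jF_i|\,x_jv_j$. Its matrix degenerates at the boundary, but on $S$ the column of the most abundant species stays uniformly positive. One positive column is enough for Doeblin's coupling argument. For maps the positivity is weaker, and we use a variant of the argument in the spirit of Harris' theorem for non-conservative semigroups (cf.\ \cite{BCGM}). The general plan of deducing smoothness from exponential separation for positive cocycles \cite{Rue} is that of \cite{M-1994,Ben,J-M-W}.

\smallskip
Section~\ref{s:prelim} contains the assumptions and Section~\ref{s:results} the statements. The Main Theorem is proved in Section~\ref{s:proof} and the other theorems in Section~\ref{s:boundary}. Section~\ref{s:example} discusses sharpness.

\section{Carrying simplices: Assumptions and basic properties}
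\label{s:prelim}

Let $N\ge2$, $C=[0,\infty)^N$, $C^\circ=(0,\infty)^N$ and $\triangle=\{x\in C:\sum x_i=1\}$. For nonempty $I\subset\{1,\dots,N\}$ let $V_I$ be the span of the unit vectors $e_i$, $i\in I$. Put $C_I=C\cap V_I$ and $\dot C_I=\{x\in C_I: x_i>0\text{ for }i\in I\}$. Inequalities between vectors or matrices are entrywise. We write $\one=\sum e_i$ and $xe^v=(x_ie^{v_i})_i$.

Column vectors carry the $\ell^1$ norm and row vectors the maximum norm. The norm of a matrix is its largest absolute column sum, and $A_{II}$ is the $I\times I$ block of $A$. The letters $K,c$ denote positive constants that may change from line to line.

Let $S\subset C\setminus\{0\}$ be compact, and put $S_I=S\cap C_I$, $\dot S_I=S\cap\dot C_I$, $S^\circ=S\cap C^\circ$. Throughout, $P$ is a map defined near $S$ with the following properties.

\medskip\noindent\textbf{(A1)} \emph{$P_i(x)=x_if_i(x)$, where the $f_i$ are positive $C^1$ functions. $P$ maps $S$ bijectively onto itself, and $DP$ is invertible on $S$.}

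\smallskip\noindent\textbf{(A2)} \emph{For all $I$ and all $x\in\dot C_I$ in some neighbourhood of $S$, the block $(DP(x)^{-1})_{II}$ has positive entries.}

\smallskip\noindent\textbf{(A3)} \emph{Each ray from the origin in $C$ meets $S$ exactly once. No two distinct points of the same $\dot S_I$ are related by $\le$.}

\smallskip\noindent\textbf{(A4)} \emph{If $x\in\dot S_I$ has period $n$, then $DP^n(x)|_{V_I}$ has an eigenvalue of modulus less than $1$.}

\medskip\noindent One more condition will be used only where it is mentioned.

\medskip\noindent\textbf{(A5)} \emph{If $x\in\dot S_I$ and $j\notin I$, then $(DP(x)^{-1})_{ij}>0$ for some $i\in I$.}

\medskip
Define $h\colon C\setminus\{0\}\to(0,\infty)$ by $x/h(x)\in S$. It is continuous and homogeneous of degree one. The \emph{radial function} of $S$ is $\rho=1/h|_\triangle$.

By (A1), $P$ is a diffeomorphism between neighbourhoods of $S$. Its inverse is $Q_i(x)=x_ig_i(x)$, with $g_i=1/(f_i\circ Q)$. Put
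\[
g_{i,n}(x)=\prod_{k<n}g_i(Q^kx),\qquad M_n(x)_{ij}=\delta_{ij}+x_j\,\partial_j\log g_{i,n}(x),\qquad M=M_1 .
\]
The matrix $M_n$ is continuous up to the boundary of $C$, and
\begin{equation}\label{e:conj}
(Q^nx)_i\,M_n(x)_{ij}=x_j\,DQ^n(x)_{ij}.
\end{equation}
So on $C^\circ$ it is the derivative of $Q^n$ in logarithmic coordinates. By (A2) and continuity, near $S$ in $C$ we have $DQ\ge0$, $M_n\ge0$ and $M_{n+m}(x)=M_m(Q^nx)M_n(x)$. If $x\in\dot C_I$, then $M_n(x)_{II}$ has positive entries and $M_n(x)e_j=e_j$ for $j\notin I$. Finally, for $x\in S$ and small $v\in\RR^N$,
\begin{equation}\label{e:secant}
Q^n(xe^v)=(Q^nx)\,e^{v'},\qquad v'=\Bigl(\int_0^1M_n(xe^{tv})\,dt\Bigr)v .
\end{equation}

\begin{remark}\label{r:classes}
The usual carrying simplices are unordered invariant radial graphs, and they satisfy (A1)--(A5).

(a) Let $P$ satisfy hypotheses (H1)--(H6) of \cite{J-M-W,M}. Then \cite[Thm.~2.1]{M} provides an invariant $S$ with (A3). Conditions (A2) and (A5) are contained in (H3$'$), and (A4) is (H5). By (H1) and (H2), $P$ is a $C^2$ diffeomorphism preserving each $\dot C_I$. Hence $P_i=x_if_i$ on $C$ with $f_i(x)=\int_0^1\partial_iP_i(x-tx_ie_i)\,dt$ of class $C^1$. Where $x_i=0$, the $i$-th row of the invertible matrix $DP$ is $f_ie_i^\top$, so $f_i>0$ there too. In this class $DP|_S$ is Lipschitz.

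(b) Let $P$ be the time-one map of an autonomous or $1$-periodic totally competitive system with $F$ of class $C^1$. The time-reversed variational equation is cooperative, with positive off-diagonal entries in the rows $i\in I$. This gives (A2) and (A5). Its logarithmic form shows that $M_{II}-\mathrm{Id}$ has positive entries, which gives (A4).

(c) Let $\partial_jf_i<0$, and let $B=(-x_i\partial_j\log f_i)$ have spectral radius less than $1$ on $S$ (cf.\ \cite{H-2008,RH}). Then $DP^{-1}=(\sum_{k\ge0}B^k)\operatorname{diag}(1/f_j)$ gives (A2) and (A5). Again $M_{II}-\mathrm{Id}$ is positive.
\end{remark}

\section{Statement of the main results}
\label{s:results}

\begin{mainthm}
Each $\dot S_I$, in particular $S^\circ$, is a $C^1$ hypersurface in $\dot C_I$. More precisely, there is a continuous field $p$ of probability row vectors on $C\setminus\{0\}$, constant along rays, such that $p_j(x)>0$ if and only if $x_j>0$, and
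\begin{equation}\label{e:main}
\log h(xe^v)=\log h(x)+p(x)v+o(\norm v)\quad\text{as }v\to0,
\end{equation}
uniformly in $x$. If $DP|_S$ is H\"older continuous, then so is $p|_S$, and the $\dot S_I$ are of class $C^{1+\alpha}$ for some $\alpha>0$.
\end{mainthm}

The other results use the Lyapunov exponents of \cite{J-M-W}. An ergodic measure $\mu$ on $S$ is concentrated on one $\dot S_I$, $I=I(\mu)$. The exponents of $DP|_{V_I}$ are called \emph{internal}, and the smallest of them, $\lp(\mu)$, is called \emph{principal}. Put $\lambda_j(\mu)=\int\log f_j\,d\mu$. For $j\in I$ this vanishes, by recurrence. For $j\notin I$ it is the \emph{external} exponent, the additional exponent of $DP|_{V_{I\cup\{j\}}}$. Let
\[
\vartheta=\inf\Bigl\{\frac{\lp(\mu)}{\lambda_j(\mu)}:\ \mu\text{ ergodic},\ \lambda_j(\mu)<0\Bigr\},\qquad\inf\emptyset=\infty .
\]
We shall see in \eqref{e:Lambda} that $\sup_\mu\lp(\mu)<0$, so $\vartheta>0$.

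As in \cite{M}, $S$ is a \emph{neatly embedded $C^1$ submanifold-with-corners} if $\rho\in C^1(\triangle)$, and $S$ is \emph{convex} if $\{tx:t\in[0,1],\,x\in S\}$ is convex.

\begin{theorem}\label{t:lip}
Assume \textup{(A5)}. The following are equivalent:
\[
\text{\textup{(i)} $\rho$ is Lipschitz;}\qquad\text{\textup{(ii)} $\vartheta>1$;}\qquad\text{\textup{(iii)} $\rho\in C^1(\triangle)$.}
\]
They hold if $S$ is convex. If they hold and $DP|_S$ is H\"older continuous, then $\rho\in C^{1+\alpha}(\triangle)$ for some $\alpha>0$.
\end{theorem}

For $C^2$ maps, the equivalence of (ii) and (iii) is in substance \cite[Thm.~A]{J-M-W}, and the implication from convexity to (iii) is the main theorem of \cite{M}. Our proof uses neither.

\begin{theorem}\label{t:holder}
Let $0<\theta\le1$.
\begin{enumerate}
\item[\textup{(i)}] If $\theta<\vartheta$, then $\rho$ is $\theta$-H\"older on $\triangle$.
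\item[\textup{(ii)}] If $\theta>\vartheta$ and \textup{(A5)} holds, then $\rho$ is not $\theta$-H\"older on $\triangle$.
\item[\textup{(iii)}] If $k>\max\{1,1/\vartheta\}$, then $\tilde h(\xi)=h(|\xi_1|^k,\dots,|\xi_N|^k)$ is $C^1$ on $\RR^N\setminus\{0\}$. So $\Sigma=\{\tilde h=1\}$ is a $C^1$ sphere.
\end{enumerate}
\end{theorem}

By (iii), a power substitution removes all boundary singularities of $S$. We make no claim about the endpoint $\theta=\vartheta<1$.

\begin{theorem}\label{t:Cr}
Let the $f_i$ be of class $C^r$, with $r\ge2$ an integer. Suppose that $\lp(\mu)<r\lambda$ for every ergodic $\mu$ on $S$ and each of its other internal exponents $\lambda$, counted with multiplicity. Then every $\dot S_I$ is of class $C^r$.
\end{theorem}

The related criterion \cite[Thm.~4.1]{M-1999} gives smoothness up to the boundary, but requires all external exponents to be non-negative.

\section{Proof of the Main Theorem}
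\label{s:proof}

\subsection{Ergodic-theoretic considerations}

For an ergodic $\mu$ and $I=I(\mu)$ put $\chi(\mu)=-\lp(\mu)$. Almost everywhere,
\begin{equation}\label{e:chi}
\chi(\mu)=\lim\tfrac1n\log\norm{DQ^n(x)|_{V_I}}=\lim\tfrac1n\log\norm{M_n(x)_{II}}.
\end{equation}
Indeed, both limits exist by Kingman's theorem. By \eqref{e:conj}, they agree along the times of return to a compact subset of $\dot S_I$.

We use the semi-uniform subadditive ergodic theorem, see \cite{Sch} for continuous functions and \cite[Appendix]{Mor} for the version below.

\begin{lemma}\label{l:uniform}
Let $G$ be a continuous self-map of a compact metric space. Let $\phi_n$ be real upper semicontinuous functions with $\phi_{n+m}\le\phi_n+\phi_m\circ G^n$. If the almost everywhere limit of $\phi_n/n$ is negative for every ergodic measure, then $\phi_n\le K-\nu n$ for some $K,\nu>0$ and all $n$.
\end{lemma}

The next lemma is also of a standard kind. Let $Y$ be $S_I$ or $C_I$, with $\card I\ge2$. For $x\in S\cap Y$ let $\ell_n(x)$ be the limit, as $s\to0$, of the Lipschitz constant of $Q^n$ on $Y\cap B(x,s)$.

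\begin{lemma}\label{l:track}
Let $\mu$ be ergodic, $\mu(Y)=1$ and $\limsup\frac1n\log\ell_n<b$ almost everywhere. Then for each $x$ in a set of positive measure there is $K$ such that every $Q^n$ is defined and $Ke^{bn}$-Lipschitz on $Y\cap B(x,K^{-1}\min\{1,e^{-bn}\})$.
\end{lemma}

\begin{proof}
The sequence $\log\ell_n$ is subadditive, so $\int\log\ell_m\,d\mu<mb$ for some $m$. By monotone convergence, for some small $s>0$ the Lipschitz constant $\ell(x)$ of $Q^m$ on $Y\cap B(x,s)$ also satisfies $\int\log\ell\,d\mu<mb$. Birkhoff's theorem for $Q^m$ gives a set of positive measure on which $\prod_{i<k}\ell(Q^{im}x)\le K_0(x)e^{bmk}$ for all $k\ge0$.

Fix $k$ and consider the ball in $Y$ about $x$ of radius $sK_0^{-1}\min\{1,e^{-bmk}\}$. By induction on $i\le k$, $Q^{im}$ maps it into $B(Q^{im}x,s)$ with Lipschitz constant at most $K_0e^{bmi}$. This settles $n=km$. The other $n$ follow by enlarging the constant.
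\end{proof}

\begin{proposition}\label{p:chi}
$\chi(\mu)>0$ for every ergodic $\mu$ on $S$.
\end{proposition}

\begin{proof}
For a measure carried by a periodic orbit this is (A4). Suppose that $\mu$ is not of that kind, so that $I=I(\mu)$ has at least two elements, and that $\chi(\mu)\le0$.

Take $Y=S_I$, $x\in\dot S_I$ and $n\ge1$. Then $\ell_n(x)=\norm{DQ^n(x)v}$, where $v\in V_I$ is a limit of normalized differences of points of $\dot S_I$ tending to $x$. Put $w^k=DQ^k(x)x$ and $z^k_i=(DQ^k(x)v)_i/w^k_i$ for $i\in I$. By (A3), $\min_i z^n_i\le0\le\max_i z^n_i$. Hence $\ell_n(x)\le\norm{w^n}\operatorname{osc}z^n$, where $\operatorname{osc}=\max-\min$.

Let $\sigma(y)\in(0,\frac12]$ be half the ratio of the least to the greatest entry of $DQ(y)_{II}$. The vector $z^{k+1}$ is obtained from $z^k$ by the stochastic matrix with entries
\[
DQ(Q^kx)_{ij}\,w^k_j/w^{k+1}_i\ \ge\ \sigma(Q^kx)\,w^k_j/\norm{w^k}.
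\]
The lower bound does not depend on $i$, so $\operatorname{osc}z^{k+1}\le(1-\sigma(Q^kx))\operatorname{osc}z^k$. Also $\operatorname{osc}z^0\le2/\min_{i\in I}x_i$. Therefore, almost everywhere,
\[
\limsup\tfrac1n\log\ell_n\le\chi(\mu)+\int\log(1-\sigma)\,d\mu<0 .
\]
Apply Lemma~\ref{l:track} with some $b<0$, at a point $x$ that is recurrent and generic for $\mu$. For a large $n$ with $Q^nx$ close to $x$, the map $Q^n$ contracts the closed ball in $S_I$ about $x$ of radius $1/(2K)$ into itself. So the orbit of $x$ converges to a periodic orbit, which must carry $\mu$. This is a contradiction.
\end{proof}

Call an index $i$ \emph{dominant} at $x$ if $x_i=\max_jx_j$.

\begin{proposition}\label{p:growth}
There is $T\ge1$ such that $M_T(x)_{ij}\ge5$ whenever $x\in S$, $j$ is dominant at $x$, and $i$ is dominant at $Q^Tx$.
\end{proposition}

\begin{proof}
Let $m_n(x)>0$ be the least of the entries $M_n(x)_{ij}$ with $j$ dominant at $x$ and $i$ dominant at $Q^nx$. An index that is not dominant at a point is not dominant nearby, so $m_n$ is lower semicontinuous. Since the matrices are non-negative, $m_{n+k}(x)\ge m_n(x)m_k(Q^nx)$.

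Fix an ergodic $\mu$, and for $x\in\dot S_I$, $I=I(\mu)$, let $\omega(x)>0$ be the least entry of $M(x)_{II}$. Then
\[
m_{n+2}(x)\ge\omega(x)\,\omega(Q^{n+1}x)\max_{k,l\in I}M_n(Qx)_{kl}.
\]
By recurrence and \eqref{e:chi}, $\lim\frac1n\log m_n\ge\chi(\mu)>0$ almost everywhere. Now apply Lemma~\ref{l:uniform} to $-\log m_n$.
\end{proof}

\subsection{Linear-algebraic considerations}

Fix $L,c_0>0$. Call a sequence of non-negative $N\times N$ matrices $A_k$, together with indices and sets $i_k\in J_k\subset\{1,\dots,N\}$, \emph{admissible} if
\begin{enumerate}
\item[(a)] $\norm{A_k}\le L$, and $\norm{A_ke_j}\le2$ for $j\notin J_k$;
\item[(b)] $(A_k)_{ij}\ge c_0$ for $i\in J_{k+1}$ and $j\in J_k$;
\item[(c)] $(A_k)_{i_{k+1}i_k}\ge4$.
\end{enumerate}
Put $R=4L/c_0\ge4$ and $\tau=1-1/(3R^2)$. For $n\ge1$ let
\[
\Phi_n=A_{n-1}\cdots A_0,\quad a_n=(\Phi_n)_{i_ni_0},\quad u_n=\Phi_ne_{i_0}/a_n,\quad\pi_n=e_{i_n}^\top\Phi_n/a_n .
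\]
Thus $a_n\ge4^n$ and $(u_n)_{i_n}=(\pi_n)_{i_0}=1$. For a non-zero row vector $y\ge0$ write $[y]=y/(y\one)$.

\begin{lemma}\label{l:rank}
For an admissible sequence, with $K$ depending only on $N$ and $R$:
\begin{enumerate}
\item[\textup{(i)}] $\norm{u_n}\le R$, $\norm{\pi_n}\le R$, and $\norm{\Phi_n/a_n-u_n\pi_n}\le K\tau^n$;
\item[\textup{(ii)}] $\norm{[y\Phi_n]-[\pi_n]}\le K\tau^n$ for each non-zero row $y\ge0$ with $\norm y\le Ry_{i_n}$;
\item[\textup{(iii)}] $\norm{[\pi_m]-[\pi_n]}\le K\tau^n$ for $m\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Columns.} Let $\mathcal K_k=\{w\ge0:\norm w\le Rw_{i_k}\}$. For $w\in\mathcal K_k$ and $w'=A_kw$, conditions (a)--(c) give
\[
\norm{w'}\le2\norm w+L\sum_{j\in J_k}w_j\le\Bigl(\frac R2+\frac L{c_0}\Bigr)w'_{i_{k+1}}=\frac{3R}4\,w'_{i_{k+1}} .
\]
Consequently
\begin{equation}\label{e:room}
w'-te_{i_{k+1}}\in\mathcal K_{k+1}\quad\text{for }0\le t\le\norm{w'}/(3R).
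\end{equation}
As $e_{i_0}\in\mathcal K_0$, we get $\norm{u_n}\le R$.

\emph{Rows.} Put $y^n=e_{i_n}^\top$, $y^k=y^{k+1}A_k$ for $k<n$, and $d_k=y^k_{i_k}$. By (c) and (b), $d_{k-1}\ge4d_k$ and $d_{k-1}\ge c_0y^k_j$ for $j\in J_k$. We claim that $c_0\norm{y^k}\le d_{k-1}$ for $1\le k\le n$. This is clear for $k=n$. If it holds for $k+1$, then for $j\notin J_k$ condition (a) gives
\[
c_0y^k_j\le2c_0\norm{y^{k+1}}\le2d_k\le d_{k-1},
\]
so it holds for $k$. Since $\norm{y^{k-1}}\le L\norm{y^k}$, it follows that
\begin{equation}\label{e:rows}
\norm{y^k}\le Rd_k\qquad(0\le k\le n).
\end{equation}
As $d_0=a_n$, we get $\norm{\pi_n}\le R$.

\emph{Cancellation.} Let $\norm v\le1$ and $y^0v=0$. Write $v=w-\tilde w$ with $w=v^++e_{i_0}$ and $\tilde w=v^-+e_{i_0}$. Both vectors lie in $\mathcal K_0$, and $y^0w=y^0\tilde w\le2Ra_n$.

Suppose in general that $w,\tilde w\in\mathcal K_k$ and $y^kw=y^k\tilde w=s$. By \eqref{e:rows}, both $\norm{A_kw}$ and $\norm{A_k\tilde w}$ are at least $s/(Rd_{k+1})$. By \eqref{e:room}, we may subtract $s\,e_{i_{k+1}}/(3R^2d_{k+1})$ from $A_kw$ and from $A_k\tilde w$ without leaving $\mathcal K_{k+1}$. The new vectors differ by $A_k(w-\tilde w)$, and $y^{k+1}$ takes the value $\tau s$ on each.

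After $n$ steps, $\Phi_nv$ is a difference of two vectors of $\mathcal K_n$ whose $i_n$-th coordinates are at most $2Ra_n\tau^n$. Thus $\norm{\Phi_nv}\le4R^2a_n\tau^n\norm v$ whenever $\pi_nv=0$. For arbitrary $v$, apply this to $v-(\pi_nv)e_{i_0}$. This proves (i).

For (ii), let $E=\Phi_n/a_n-u_n\pi_n$, so that $Ee_{i_0}=0$. The row $y\Phi_n$ is a positive multiple of $\pi'=\pi_n+yE/(yu_n)$, and $yu_n\ge y_{i_n}\ge\norm y/R$. Hence $\norm{\pi'-\pi_n}\le R\norm E$. Both rows are non-negative with $i_0$-th coordinate $1$, so $\norm{[\pi']-[\pi_n]}\le(N+1)\norm{\pi'-\pi_n}$.

Finally, (iii) is (ii) with $y=e_{i_m}^\top A_{m-1}\cdots A_n$. This row is allowed, by \eqref{e:rows} for the product of length $m$.
\end{proof}

\subsection{Geometrical considerations}

Take $T$ from Proposition~\ref{p:growth}, and choose a dominant index $i(x)$ at each $x\in S$. The $j$-th column of $M_T(x)$ is $e_j+O(x_j)$. So there is a positive $\delta\le\min_{x\in S}\max_ix_i$ such that this column has sum at most $3/2$ when $x_j<\delta$. Put $J(x)=\{j:x_j\ge\delta\}$. By compactness there is $c_0>0$ with $M_T(x)_{ij}\ge2c_0$ for $j\in J(x)$ and $i\in J(Q^Tx)$. Let
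\[
A(x,v)=\int_0^1M_T(xe^{tv})\,dt .
\]
By uniform continuity there are $\eta,L>0$ with the following property. For $x\in S$, $x^k=Q^{kT}x$ and any vectors with $\norm{v^k}\le\eta$, the sequence
\begin{equation}\label{e:adm}
A_k=A(x^k,v^k),\qquad i_k=i(x^k),\qquad J_k=J(x^k)
\end{equation}
is admissible.

First take all $v^k=0$, so that $\Phi_n=M_{nT}(x)$, and write $a_n(x)$, $\pi_n(x)$ for the resulting objects. By Lemma~\ref{l:rank}(iii) the limit $p(x)=\lim[\pi_n(x)]$ exists. It is a probability vector, and $p_{i(x)}(x)\ge1/(NR)$. Apply Lemma~\ref{l:rank}(ii) with $y=(x^n)^\top$. By \eqref{e:conj} we obtain
\begin{equation}\label{e:pn}
\norm{p-p^{(n)}}\le K\tau^n,\qquad p^{(n)}_j(x)=\frac{x_j\sum_iDQ^{nT}(x)_{ij}}{\sum_{i,l}DQ^{nT}(x)_{il}\,x_l},
\end{equation}
where the denominator is at least $4^n\delta$. Hence $p$ is continuous on $S$, and $p_j(x)=0$ if $x_j=0$. Extend $p$ to be constant along rays.

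\begin{proposition}\label{p:secant}
For each $\epsilon>0$ there is $s>0$ such that $|p(x)v|\le\epsilon\norm v$ whenever $x\in S$, $xe^v\in S$ and $\norm v\le s$.
\end{proposition}

\begin{proof}
Suppose that for some $\epsilon>0$ there is a sequence of pairs $(x,v)$ with $x\in S$, $xe^v\in S$, $v\to0$ and $|p(x)v|>\epsilon\norm v$. We suppress its index. Put $v^0=v$, and $v^{k+1}=A(x^k,v^k)v^k$ as long as $\norm{v^k}\le\eta$. By \eqref{e:secant}, $x^ke^{v^k}\in S$. Let $n^*\le\infty$ be the first $k$ with $\norm{v^k}>\eta$. Since $\norm{v^k}\le L^k\norm v$, we have $n^*\to\infty$ along the sequence. For finite $n\le n^*$ let $\bar a_n,\bar u_n,\bar\pi_n$ be the objects attached to \eqref{e:adm} with these $v^k$.

Fix $k$ so large that the bound in Lemma~\ref{l:rank}(iii) for the index $k$ is at most $\epsilon/8$. Along the sequence $[\bar\pi_k]-[\pi_k(x)]\to0$, because $v^0,\dots,v^{k-1}\to0$. So eventually $\norm{[\bar\pi_n]-p(x)}\le\epsilon/2$ for all finite $n$ with $k\le n\le n^*$. As $\bar\pi_n\one\ge1$, this gives $|\bar\pi_nv|\ge\epsilon\norm v/2$. By Lemma~\ref{l:rank}(i),
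\[
v^n=\sigma_n(\bar u_n+z_n),\qquad|\sigma_n|=\bar a_n|\bar\pi_nv|\ge4^n\epsilon\norm v/2,\qquad\norm{z_n}\le2K\tau^n/\epsilon .
\]
Since $\norm{\bar u_n}\ge1$, it follows that $n^*$ is finite.

Now take $n=n^*$. Along the sequence $\eta<\norm{v^n}\le L\eta$, $1\le\norm{\bar u_n}\le R$ and $z_n\to0$. Pass to a subsequence on which $i(x^n)=i$ is constant, $x^n\to x^*$, $\bar u_n\to u\ge0$ and $\sigma_n\to\sigma\ne0$. Then $u_i=1$ and $x^*_i\ge\delta$. So $x^*$ and $x^*e^{\sigma u}$ are distinct ordered points of the same $\dot S_I$, contrary to (A3).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $x\in S$ and $t=\log h(xe^v)$. Then $xe^{v-t\one}\in S$, so (A3) gives $\min v_i\le t\le\max v_i$. Proposition~\ref{p:secant} yields $p(x)v-t=p(x)(v-t\one)=o(\norm v)$, uniformly in $x$. By homogeneity this is \eqref{e:main}. Thus $h$ is $C^1$ on each $\dot C_I$, with
\begin{equation}\label{e:grad}
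\partial_jh(x)=h(x)\,p_j(x)/x_j\qquad(j\in I).
\end{equation}
Its gradient does not vanish, so $\dot S_I$ is a $C^1$ hypersurface.

In logarithmic coordinates the tangent space of $S^\circ$ at $x$ is $\ker p(x)$. Since $Q$ preserves $S^\circ$,
\begin{equation}\label{e:inv}
p(Qx)M(x)=\Lambda(x)\,p(x),\qquad\text{where }\Lambda(x)=p(Qx)M(x)\one .
\end{equation}
By continuity this holds on all of $S$. For $x\in\dot S_I$ the left-hand side is positive in the coordinates $j\in I$. So $\Lambda(x)>0$, and $p_j(x)>0$ for $j\in I$.

Suppose that $DP|_S$ is $\gamma$-H\"older. By the chain rule, the $\gamma$-H\"older constants of $DQ^{nT}|_S$, and hence those of $p^{(n)}$, are at most $L_1^n$ for some $L_1$. So for all $n\ge1$ and $x,y\in S$,
\begin{equation}\label{e:interp}
\norm{p(x)-p(y)}\le2K\tau^n+L_1^n\norm{x-y}^\gamma .
\end{equation}
Taking for $n$ a small multiple of $\log(1/\norm{x-y})$ shows that $p|_S$ is H\"older. Now use \eqref{e:grad}.
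\end{proof}

\section{Proofs of Theorems \ref{t:lip}--\ref{t:Cr}}
\label{s:boundary}

\subsection{A series for the normal vector}

Put $\Lambda_n(x)=\prod_{k<n}\Lambda(Q^kx)=p(Q^nx)M_n(x)\one$. For $x\in\dot S_I$, Lemma~\ref{l:rank}(i) shows that $\Lambda_{nT}(x)$ and $\norm{M_{nT}(x)_{II}}$ both lie between $ca_n(x)$ and $Ka_n(x)$. With \eqref{e:chi} this gives
\begin{equation}\label{e:Lambda}
\Lambda_n\ge c\,4^{n/T},\qquad\int\log\Lambda\,d\mu=-\lp(\mu)\ge\frac{\log4}T .
\end{equation}
The $j$-th coordinate of \eqref{e:inv} reads
\begin{equation}\label{e:rec}
\Lambda(x)p_j(x)=p_j(Qx)+x_j\beta_j(x),\qquad\beta_j(x)=\sum_ip_i(Qx)\,\partial_j\log g_i(x).
\end{equation}
The $\beta_j$ are continuous on $S$. Iterating, we get
\begin{equation}\label{e:series}
p_j(x)=x_j\sum_{n\ge0}\frac{g_{j,n}(x)\,\beta_j(Q^nx)}{\Lambda_{n+1}(x)}\qquad(x\in S).
\end{equation}
If $0<\theta<\vartheta$, then $\int(\theta\log g_j-\log\Lambda)\,d\mu=\lp(\mu)-\theta\lambda_j(\mu)<0$ for all ergodic $\mu$. By Lemma~\ref{l:uniform},
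\begin{equation}\label{e:gap}
g_{j,n}^{\,\theta}\le Ke^{-\nu n}\Lambda_n\quad\text{on }S .
\end{equation}

Assume for the rest of this subsection that (A5) holds. For $z\in\dot S_I$ and $j\notin I$,
\[
\beta_j(z)=\sum_{i\in I}p_i(Qz)\,DQ(z)_{ij}/(Qz)_i>0 .
\]
So $\beta_j\ge c$ on an open neighbourhood $W_j$ of $\{z\in S:z_j=0\}$ in $S$. By \eqref{e:rec}, $p_j\ge cx_j$ on $W_j$. By compactness the same holds on $S\setminus W_j$. Hence $\partial_jh\ge c$ on $C^\circ$, and
\begin{equation}\label{e:lower}
h(x+w)\ge h(x)+c\norm w\qquad(x\in C\setminus\{0\},\ w\ge0).
\end{equation}

\subsection{Proof of Theorem \ref{t:lip}}

On $S^\circ$ put $q_j=p_j/x_j=\partial_jh$.

(ii)$\Rightarrow$(iii). By \eqref{e:gap} with $\theta=1$, the series in \eqref{e:series} converges uniformly on $S$, at an exponential rate. It extends $q_j$ continuously to $S$. As $\nabla h$ is constant along rays, it extends continuously to $C\setminus\{0\}$. So $\rho\in C^1(\triangle)$.

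(iii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). Now $c\le q_j\le K$ on $S^\circ$. By \eqref{e:rec}, there is $\kappa\in(0,1)$ such that on $W_j\cap S^\circ$
\[
g_j\cdot(q_j\circ Q)=\Lambda q_j-\beta_j\le(1-\kappa)\Lambda q_j .
\]
Fix $n$ and $z\in S$ with $z_j=0$. Apply this along the first $n$ iterates of a point $x\in S^\circ$ close to $z$, and let $x\to z$. We get $g_{j,n}(z)\le K(1-\kappa)^n\Lambda_n(z)$. Therefore $\lambda_j(\mu)\ge\lp(\mu)-\log(1-\kappa)$ whenever $j\notin I(\mu)$. The $\lambda_j(\mu)$ are bounded, so $\vartheta>1$.

If $S$ is convex, then $h$ is subadditive. So $0\le h(x+te_j)-h(x)\le th(e_j)$ for $t\ge0$, and (i) holds.

Finally, let $\vartheta>1$ and let $DP|_S$ be H\"older. We have $\beta_j=\sum_i(q_i\circ Q)\,b_{ij}$, where
\[
b_{ij}=x_i\partial_jg_i=\partial_jQ_i-\delta_{ij}g_i
\]
is H\"older on $S$ and $|b_{ij}(x)|\le K(Qx)_i$. For $x,y\in S$ and $x'=Qx$, $y'=Qy$,
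\[
x_i'\bigl(q_i(x')-q_i(y')\bigr)=p_i(x')-p_i(y')+(y_i'-x_i')\,q_i(y').
\]
Since $p$ is H\"older and $q_i$ is bounded, it follows that $\beta_j$ is H\"older. So is $\Lambda=1+\sum_jx_j\beta_j$. The partial sums of the series for $q_j$ therefore have H\"older constants that grow at most exponentially. As in \eqref{e:interp}, $q_j$ is H\"older on $S$, and so $\rho\in C^{1+\alpha}(\triangle)$. \qed

\subsection{Proof of Theorem \ref{t:holder}}

(i) Since $\theta\le1$, we have $x_jg_{j,n}(x)=(Q^nx)_j\le Kx_j^\theta g_{j,n}(x)^\theta$. By \eqref{e:series} and \eqref{e:gap},
\begin{equation}\label{e:ptheta}
p_j(x)\le Kx_j^\theta\qquad(x\in S).
\end{equation}
Hence $0\le\partial_jh\le Kx_j^{\theta-1}$ on bounded subsets of $C^\circ$. Joining two interior points of $\triangle$ by segments parallel to the axes, we get $|h(x)-h(y)|\le K\sum_j|x_j^\theta-y_j^\theta|\le K\norm{x-y}^\theta$.

\smallskip
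(iii) Choose $\theta$ with $1/k<\theta<\min\{1,\vartheta\}$. Off the coordinate hyperplanes,
\[
\partial_j\tilde h(\xi)=k\,\tilde h(\xi)\,p_j(|\xi_1|^k,\dots,|\xi_N|^k)/\xi_j .
\]
By \eqref{e:ptheta} this is locally $O(|\xi_j|^{k\theta-1})$, so it extends continuously to $\RR^N\setminus\{0\}$. Thus $\tilde h$ is $C^1$. It is positive and homogeneous, so $\Sigma$ is a $C^1$ sphere transverse to the rays.

\smallskip
(ii) Suppose that $\rho$ is $\theta$-H\"older and $\theta>\vartheta$. Choose $\mu$ and $j\notin I=I(\mu)$ such that $\gamma=-\lambda_j(\mu)$ and $\chi=\chi(\mu)$ satisfy $\theta\gamma>\chi$. Then $\gamma>\chi$, so $\gamma$ is the largest exponent of $DQ|_{V_{I\cup\{j\}}}$.

Fix $\epsilon>0$. Apply Lemma~\ref{l:track} with $Y=C_{I\cup\{j\}}$ and $b=\gamma+\epsilon$, at a $\mu$-generic point $z\in\dot S_I$. For large $n$ put $t=e^{-(\gamma+2\epsilon)n}$ and $y=z+te_j$. Then
\[
\norm{Q^ky-Q^kz}\le Ke^{-\epsilon n}\qquad(0\le k\le n).
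\]
Consequently $(Q^ny)_j=t\,g_{j,n}(y)=e^{-2\epsilon n+o(n)}$. Since $DQ\ge0$ near $S$ in $C$, we also have $Q^ky\ge Q^kz$ for $k\le n$. So \eqref{e:lower} gives
\[
\log h(Q^ny)\ge e^{-2\epsilon n+o(n)} .
\]
On the other hand, \eqref{e:secant} and \eqref{e:main} give $\log h(Q(e^sx))=s(\Lambda(x)+o(1))$ as $s\to0$, uniformly in $x\in S$. Apply this with $e^sx=Q^ky$ for each $k<n$. By \eqref{e:Lambda} and the H\"older assumption,
\[
\log h(Q^ny)=e^{\chi n+o(n)}\log h(y)\le e^{\chi n+o(n)}\,t^\theta .
\]
Hence $-2\epsilon\le\chi-\theta(\gamma+2\epsilon)$. Letting $\epsilon\to0$ contradicts $\theta\gamma>\chi$. \qed

\subsection{Proof of Theorem \ref{t:Cr}}

Take an even integer $k>\max\{1,r/\vartheta\}$ and write $\xi^k=(\xi_i^k)_i$. The map $\tilde P_i(\xi)=\xi_if_i(\xi^k)^{1/k}$ is a $C^r$ diffeomorphism near the $C^1$ sphere $\Sigma$, and it preserves $\Sigma$. Let $\tilde Q$ be its inverse. By \eqref{e:inv} and continuity,
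\[
d\tilde h(\tilde Q\xi)\,D\tilde Q(\xi)=\Lambda(\xi^k)\,d\tilde h(\xi)\qquad(\xi\in\Sigma).
\]
An ergodic measure on $\Sigma$ projects to an ergodic $\mu$ on $S$. Over it $D\tilde P$ is block triangular. One diagonal block is conjugate to $DP|_{V_{I(\mu)}}$, and the others are $f_j^{1/k}$, $j\notin I(\mu)$. So its exponents are the internal exponents of $\mu$ and the numbers $\lambda_j(\mu)/k$, $j\notin I(\mu)$.

By \eqref{e:Lambda}, the exponent on $\RR^N/T\Sigma$ is $\lp(\mu)$. Each remaining exponent $\lambda$, that is, each exponent on $T\Sigma$, satisfies $\lp(\mu)<r\lambda$, by hypothesis or by the choice of $k$. As $\lp(\mu)<0$, also $\lp(\mu)<l\lambda$ for $0\le l\le r$. Lemma~\ref{l:uniform} gives
\[
\norm{D\tilde Q^n(\xi)|_{T_\xi\Sigma}}^{\,l}\le Ke^{-\nu n}\Lambda_n(\xi^k)\qquad(l=0,\dots,r).
\]
The case $l=1$ yields, by the usual graph transform, a continuous invariant complement to $T\Sigma$. The inequalities then say that $\Sigma$ is $r$-normally hyperbolic. A compact invariant $C^1$ submanifold without boundary that is $r$-normally hyperbolic for a $C^r$ diffeomorphism is of class $C^r$ \cite[Thm.~4.1]{HPS}. So $\tilde h$ is $C^r$ on $\RR^N\setminus\{0\}$, and $h$ is $C^r$ on each $\dot C_I$. \qed

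\section{An example}
\label{s:example}

Consider the time-one map of
\[
\dot x_1=x_1(1-x_1-ax_2),\qquad\dot x_2=x_2(1-ax_1-x_2),\qquad a>0 .
\]
At each axial equilibrium the principal exponent is $-1$ and the external one is $1-a$. For $a>1$ we get $\vartheta=1/(a-1)$. So the critical H\"older exponent in Theorem~\ref{t:holder} takes every value in $(0,1]$, and the Main Theorem cannot be extended to the closed simplex.

Now let $0<a\le1/3$ and $r=(1+a)/(1-a)\in(1,2]$. The carrying simplex of a planar totally competitive Lotka--Volterra system is convex, concave or a segment \cite{T,B}. Here it is convex, since the interior equilibrium lies above the chord joining the axial ones.

We compute $S$ explicitly (related formulas appear in \cite{C-B}). In the variables $s=x_1+x_2$ and $u=(x_1-x_2)/s$ it is the graph $s=\rho(u)$ of an even function, and for $0<u<1$
\[
u(1-u^2)\rho'=(r+u^2)\rho-(r+1).
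\]
The only solution that is bounded at $u=1$ is
\[
\rho(u)=(r+1)\,u^r(1-u^2)^{-(r+1)/2}\int_u^1v^{-r-1}(1-v^2)^{(r-1)/2}\,dv .
\]
The integral equals $(u^{-r}-1)/r-\int_u^1v^{-r-1}\bigl(1-(1-v^2)^{(r-1)/2}\bigr)dv$. Hence, as $u\to0$,
\[
\rho(u)=\frac{r+1}r-c\,|u|^r+O(u^2)\quad(r<2),\qquad\rho(u)=\frac32+\frac32u^2\log|u|+O(u^2)\quad(r=2),
\]
with $c>0$. For $a<1/3$, therefore, $S^\circ$ is not $C^{1+\alpha}$ for any $\alpha>2a/(1-a)$. Thus no $\alpha>0$ works for all systems in the Main Theorem or in Theorem~\ref{t:lip}, even for polynomial systems with convex $S$.

For $a=1/3$ the exponents at the interior equilibrium are $-1$ and $-1/2$, and $S^\circ$ is not $C^2$. So the strict inequality in Theorem~\ref{t:Cr} is needed.

\end{document}
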